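\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{defi}[lemma]{Definition}

\begin{document}
\title[Rapid Decay for some relatively hyperbolic groups]{A Short Proof of Rapid Decay for Some Relatively Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof, directly from Farb's definition, of Chatterji and Ruane's theorem that a group hyperbolic relative to subgroups of polynomial growth has the property of Rapid Decay. A variant of the argument applies to all finitely generated discrete subgroups of rank one Lie groups.
\end{abstract}
\maketitle

\section*{Introduction}
Let $G$ be a finitely generated group. For $f\in\mathbb{C}G$, write $\|f\|_*$ for the norm of the operator $\xi\mapsto f*\xi$ on $\ell^2(G)$. One says that $G$ has the \emph{property of Rapid Decay (property RD)} if, for some polynomial $P$,
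$$\|f\|_*\leq P(r)\|f\|_2$$
whenever $f$ is supported on elements of word length at most $r$. This inequality goes back to Haagerup \cite{Haa} for free groups, and to Jolissaint \cite{J} and de la Harpe \cite{dlH} for hyperbolic groups. Its history and its role in the Novikov and Baum-Connes conjectures are surveyed in \cite{Ch}. Our purpose is to give a simple proof of the main theorem of \cite{CR}.

\begin{thm}[I. Chatterji and K. Ruane]\label{main}
Let $G$ be hyperbolic relative to finitely generated subgroups $H_1,\dots,H_k$. If every $H_i$ has polynomial growth, then $G$ has property RD.
\end{thm}

The earlier proofs locate a coset of some $H_i$ in the middle of each triangle, and describe how the three sides enter and leave it. In \cite{CR} this is done by a case analysis. That proof uses both Gromov's and Farb's definitions of relative hyperbolicity, Bowditch's results on horoballs \cite{Bo}, the quasi-convexity of the $H_i$, and a theorem from \cite{DS1} comparing geodesics in the Cayley graph with geodesics in the coned-off graph. Dru\c tu and Sapir \cite{DS2} extended Theorem \ref{main} to subgroups $H_i$ with property RD, a generalization that we do not reprove. Their argument, and its later form in terms of centroids due to Sapir \cite{Sa}, start from a description of the triangles of the Cayley graph obtained in \cite{DS1} through the theory of tree-graded spaces.

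The proof given here quotes no result, and has neither a middle coset nor cases. We fix $r$ and run the classical argument for hyperbolic groups in the coned-off graph. That argument counts the points within bounded distance of a geodesic segment, and in the coned-off graph there are infinitely many. The way out is to join the center of a triangle to the \emph{first} point of a side that comes close to it. The connecting path then travels only $O(r^2)$ in each coset (Lemma \ref{first}), which leaves polynomially many possibilities for the center.

Thus it is enough for triangles to be thin up to an error depending on $r$. The same remark gives the following, which is not needed for Theorem \ref{main} and for which we know of no earlier reference.

\begin{thm}\label{exp}
Let a finitely generated group $G$ act by isometries on a hyperbolic geodesic space $(X,d_X)$. Assume that for some $o\in X$ the number
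$$V(t)=|\{g\in G\mid d_X(o,go)\leq t\}|$$
is bounded by an exponential function of $t$. Then $G$ has property RD.
\end{thm}

The chief application of Theorem \ref{main} in \cite{CR} is to lattices in negative curvature. Theorem \ref{exp} shows that the covolume plays no role there.

\begin{cor}\label{rk1}
A finitely generated group acting properly by isometries on a complete, simply connected manifold of pinched negative curvature has property RD. This applies to every finitely generated discrete subgroup of a connected simple Lie group of real rank one with finite center.
\end{cor}

Section \ref{basics} contains the only analytic step, a known criterion for property RD that we prove in full. Theorem \ref{main} is proved in Section \ref{relhyp}. In Section \ref{appl} we apply the same criterion to obtain Theorem \ref{exp} and Corollary \ref{rk1}.

\section{Rapid Decay and centroids}\label{basics}
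Throughout, $G$ is a group with neutral element $e$ and finite symmetric generating set $S$. We write $\ell$ for the word length, $d(x,y)=\ell(x^{-1}y)$ for the word metric and $B(e,r)$ for the closed ball of radius $r$. Convolution is given by $f*\xi(z)=\sum_{ab=z}f(a)\xi(b)$.

The next proposition is a version, at a fixed radius, of the centroid criterion. It has its roots in \cite{Haa}, \cite{RRS} and \cite{L}; compare Proposition 1.7 of \cite{CR}. The double use of the Cauchy-Schwarz inequality is as in Theorem 2.3 of \cite{Sa}.

\begin{prop}\label{crit}
Fix $r$ and $N$. Suppose that we are given subsets $C(x)\subseteq G$, for $x\in G$, such that
\begin{itemize}
\item[(i)] $|C(x)|\leq N$ for all $x\in G$,
\item[(ii)] $C(a)\cap aC(b)\cap C(ab)\neq\emptyset$ for all $a\in B(e,r)$ and $b\in G$.
\end{itemize}
Then $\|f\|_*\leq N^{3/2}\|f\|_2$ for every $f$ supported in $B(e,r)$.
\end{prop}
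\begin{proof}
Let $\xi\in\ell^2(G)$, and for $u,v\in G$ put
$$\varphi(u)=\sum_{a\,:\,u\in C(a)}|f(a)|^2,\qquad \psi(v)=\sum_{b\,:\,v\in b^{-1}C(b)}|\xi(b)|^2.$$
By (i) we have $\sum_u\varphi(u)\leq N\|f\|_2^2$ and $\sum_v\psi(v)\leq N\|\xi\|_2^2$.

Fix $z\in G$. For each factorization $z=ab$ with $a\in B(e,r)$, choose by (ii) an element $u\in C(z)$ such that $u\in C(a)$ and $z^{-1}u\in b^{-1}C(b)$. Group the terms of $f*\xi(z)$ according to $u$. Since $a$ and $b$ determine each other, the Cauchy-Schwarz inequality in each group gives
$$|f*\xi(z)|\leq\sum_{u\in C(z)}\sqrt{\varphi(u)\psi(z^{-1}u)}.$$
This sum has at most $N$ terms, so by Cauchy-Schwarz again
\[\|f*\xi\|_2^2\leq N\sum_{u\in G}\sum_{z\in G}\varphi(u)\psi(z^{-1}u)\leq N^3\|f\|_2^2\|\xi\|_2^2.\qedhere\]
\end{proof}

Condition (ii) will come from thin triangles. A geodesic space is \emph{$\delta$-hyperbolic} if each side of a geodesic triangle lies in the closed $\delta$-neighborhood of the union of the other two, and \emph{hyperbolic} if this holds for some $\delta\geq0$.

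\begin{rem}\label{center}
In such a space, each side of a geodesic triangle contains a point within $\delta$ of \emph{both} other sides. Indeed, the side is connected, and the closed $\delta$-neighborhoods of the other two sides cover it and both meet it.
\end{rem}

\section{Relatively hyperbolic groups}\label{relhyp}
We first recall the definition. Let $H_1,\dots,H_k$ be finitely generated subgroups of $G$, and take $S$ to contain a generating set of each. If $\ell_i$ denotes the resulting word length of $H_i$, then $\ell\leq\ell_i$ on $H_i$. By a \emph{coset} we mean a left coset of one of the $H_i$. The \emph{coned-off graph} $\hat\Gamma$ consists of the Cayley graph $\Gamma$ of $(G,S)$ together with one vertex $c_Q$ for each coset $Q$, joined to every element of $Q$ by an edge of length $1/2$. Its path metric $\hat d$ is invariant under left multiplication by $G$, and $\hat d\leq d$ on $G$.

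In this section, paths and geodesics are edge paths in $\hat\Gamma$ with endpoints in $G$, possibly constant. A path is a succession of \emph{steps} of length one, each of which is either an edge of $\Gamma$ or of the form $v,c_Q,w$. In the second case the path \emph{penetrates} $Q$, with \emph{entry point} $v$ and \emph{exit point} $w$. A path is \emph{without backtracking} if it never returns to a coset after having penetrated it. It is a \emph{$\lambda$-quasi-geodesic} if the length of each subpath is at most $\lambda$ times the $\hat d$-distance between its ends. Geodesics are without backtracking, because cosets have $\hat d$-diameter at most one.

\begin{defi}[B. Farb \cite{F}]\label{def}
The group $G$ is \emph{hyperbolic relative to} $H_1,\dots,H_k$ if $\hat\Gamma$ is hyperbolic and the following \emph{Bounded Coset Penetration} property holds. For each $\lambda\geq1$ there is a constant $K_\lambda$ such that, if two $\lambda$-quasi-geodesics without backtracking have the same initial point and have terminal points at $d$-distance at most $1$, then for every coset $Q$:
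\begin{itemize}
\item[(1)] if only one of them penetrates $Q$, its entry and exit points are at $d$-distance at most $K_\lambda$;
\item[(2)] if both penetrate $Q$, the two entry points are at $d$-distance at most $K_\lambda$, and so are the two exit points.
\end{itemize}
\end{defi}

This formulation is the one in Section 3.4 of \cite{Hr}; see \cite{Bo} and \cite{Hr} for the other, equivalent, definitions. We shall only use the case $\lambda=1$.

From now on $G$ is hyperbolic relative to $H_1,\dots,H_k$. For a geodesic $\alpha$ and a coset $Q$ of $H_i$, let $\theta_Q(\alpha)=\ell_i(v^{-1}w)$ if $\alpha$ penetrates $Q$ with entry point $v$ and exit point $w$, and $\theta_Q(\alpha)=0$ if $\alpha$ does not penetrate $Q$.

\begin{lemma}\label{lip}
There is an integer $K\geq1$ with the following property. If $m\geq1$ is an integer, and two geodesics $\alpha,\beta$ have the same terminal point and have initial points at $d$-distance at most $m$, then
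$$|\theta_Q(\alpha)-\theta_Q(\beta)|\leq Km\quad\text{for every coset }Q.$$
\end{lemma}
\begin{proof}
The ball $B(e,K_1)$ is finite, so we can choose $K$ such that $\ell_i\leq K/2$ on $H_i\cap B(e,K_1)$ for all $i$. For $m=1$, apply Definition \ref{def} to the reversed geodesics and use the triangle inequality for $\ell_i$. In general, link the initial points by a sequence $x_0,\dots,x_m$ with $d(x_j,x_{j+1})\leq1$, join each intermediate $x_j$ to the terminal point by a geodesic, and add the $m$ inequalities.
\end{proof}

For $R\geq1$ we set
$$T_R=\{e\}\cup S\cup\bigcup_{i=1}^k\{h\in H_i\mid\ell_i(h)\leq R\}.$$
This is a symmetric subset of $G$, and $T_R^n$ denotes the set of products of $n$ of its elements. The following lemma is the heart of the proof.

\begin{lemma}\label{first}
Let $m,n\geq1$ be integers, $\gamma$ a geodesic starting at $x$, and $u\in G$ with $d(x,u)\leq m$. Suppose that some element of $G$ on $\gamma$ is within $\hat d$-distance $n$ of $u$, and let $p$ be the first one. Then $u\in pT_{Km}^n$.
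\end{lemma}
\begin{proof}
Let $\alpha$ be a geodesic from $u$ to $p$. It has at most $n$ steps, so it suffices to show that $\theta_Q(\alpha)\leq Km$ for every coset $Q$. If this fails for some $Q$, then by Lemma \ref{lip} the part of $\gamma$ from $x$ to $p$ penetrates $Q$ too. Its entry point $q$ comes strictly before $p$. Following $\alpha$ as far as $c_Q$ and then taking the edge to $q$, we get a path no longer than $\alpha$. Hence $\hat d(u,q)\leq n$, contrary to the choice of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Say that $\hat\Gamma$ is $\delta$-hyperbolic, and fix an integer $n\geq\delta+1$. For each $x\in G$ choose a geodesic $\gamma_x$ from $e$ to $x$. Given an integer $r\geq1$, put $T=T_{K^2r^2}$ and
$$C(x)=\{p\in G\cap\gamma_x\mid\hat d(e,p)\leq r+n\}\cdot T^n.$$
Condition (i) of Proposition \ref{crit} holds with $N=(r+n+1)|T|^n$. This is bounded by a polynomial in $r$, because the $H_i$ have polynomial growth and $K,n$ do not depend on $r$. It only remains to check (ii).

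Let $a\in B(e,r)$ and $b\in G$, and consider the triangle with sides $\gamma_a$, $a\gamma_b$ and $\gamma_{ab}$. Every point of a side is within $1/2$ of an element of $G$ on that side. So Remark \ref{center} provides $u\in G\cap\gamma_a$ within $\hat d$-distance $n$ of an element of $G$ on each of the other two sides.

The geodesic $\gamma_a$ has at most $r$ steps. Applying Lemma \ref{lip} to $\gamma_a$ and the constant path at $a$ gives $\theta_Q(\gamma_a)\leq Kr$ for all $Q$, so each step joins points at $d$-distance at most $Kr$. Therefore
$$\hat d(e,u),\ \hat d(a,u)\leq r\qquad\text{and}\qquad d(e,u),\ d(a,u)\leq Kr^2.$$
In particular $u\in C(a)$. Lemma \ref{first}, applied to $\gamma_{ab}$ with $m=Kr^2$, gives $p\in G\cap\gamma_{ab}$ with $u\in pT^n$ and $\hat d(e,p)\leq\hat d(e,u)+n\leq r+n$. Thus $u\in C(ab)$. Applied to $a\gamma_b$, it gives $p'\in G\cap a\gamma_b$ with $u\in p'T^n$ and $\hat d(a,p')\leq r+n$. Thus $u\in aC(b)$, and (ii) holds.
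\end{proof}

\begin{rem}
The numbers $\theta_Q$ play the part of angles in Bowditch's fine graphs \cite{Bo}, and the sets $pT_R^n$ are analogues of Dahmani's cones. The principle that a large angle forces geodesics through a vertex is standard in that setting; see Section 1 of \cite{CD}. Here the radius $n$ of the cones is fixed while their angle $R$ grows with $r$, and this is why the crude estimate of Lemma \ref{lip} suffices.
\end{rem}

\section{Further applications}\label{appl}
To prove Theorem \ref{exp} we again thicken geodesics by an amount depending on $r$. This time the amount is of order $\log r$, and is supplied by a classical lemma of Gromov (compare III.H.1.6 in \cite{BH}).

\begin{lemma}\label{log}
Let $r=2^j$ for an integer $j\geq0$, and let $x_0,\dots,x_r$ be points of a $\delta$-hyperbolic space with consecutive distances at most $L$. Then every point of a geodesic from $x_0$ to $x_r$ is within $j\delta+L$ of some $x_i$.
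\end{lemma}
\begin{proof}
This is clear for $j=0$. For $j\geq1$ the point is within $\delta$ of a geodesic from $x_0$ to $x_{r/2}$ or of one from $x_{r/2}$ to $x_r$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exp}]
Say that $X$ is $\delta$-hyperbolic, and choose $L$ with $d_X(o,so)\leq L$ for all $s\in S$. It is enough to consider radii of the form $r=2^j$. Put $\rho=(j+1)\delta+L$. For $x\in G$ choose a geodesic $\gamma_x$ from $o$ to $xo$, let $\sigma_x$ be the part of it within distance $Lr+\delta$ of $o$, and set
$$C(x)=\{u\in G\mid d_X(uo,\sigma_x)\leq\rho\}.$$
The $\rho$-neighborhood of $\sigma_x$ is covered by at most $Lr+\delta+1$ balls of radius $\rho+1$. If $uo$ and $u'o$ lie in the same such ball, then $d_X(o,u^{-1}u'o)\leq2\rho+2$. So condition (i) of Proposition \ref{crit} holds with $N=(Lr+\delta+1)V(2\rho+2)$. As $V$ is at most exponential and $\rho=\delta\log_2r+\delta+L$, this is bounded by a polynomial in $r$.

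For (ii), let $a\in B(e,r)$ and $b\in G$. Remark \ref{center} gives $w\in\gamma_a$ within $\delta$ of both $a\gamma_b$ and $\gamma_{ab}$. Since $\gamma_a$ has length at most $Lr$, the point $w$ is within $\delta$ of each of $\sigma_a$, $a\sigma_b$ and $\sigma_{ab}$. Choose $e=u_0,\dots,u_r=a$ in $G$ with $d(u_i,u_{i+1})\leq1$. By Lemma \ref{log} some $u_io$ is within $\rho-\delta$ of $w$, and then $u_i\in C(a)\cap aC(b)\cap C(ab)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rk1}]
Call the manifold $M$, and let $B_t$ be the ball of radius $t$ about a point $o\in M$. We use two classical consequences of comparison geometry. The negative upper bound on the curvature makes $M$ hyperbolic (II.1A.6, II.4.1 and III.H.1.2 in \cite{BH}). The lower bound makes $\mathrm{vol}(B_t)$ at most exponential in $t$ (Bishop's inequality). The action is proper, so $V(2)$ is finite, and a given point of $M$ lies in $gB_1$ for at most $V(2)$ elements $g$. Hence
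$$V(t)\,\mathrm{vol}(B_1)\leq V(2)\,\mathrm{vol}(B_{t+1}),$$
and Theorem \ref{exp} applies. For the second statement, take $M$ to be the symmetric space of the Lie group.
\end{proof}

\begin{rem}
Theorem \ref{exp} also yields a second proof of Theorem \ref{main}, at the price of one citation. Form a graph $X$ by attaching to $\Gamma$, for each coset $Q$ of each $H_i$, the vertices $Q\times\mathbb{N}$, with $Q\times\{0\}$ identified with $Q$. Join $(v,j)$ to $(v,j+1)$, and for $j\geq1$ join $(v,j)$ to $(w,j)$ whenever $0<\ell_i(v^{-1}w)\leq2^j$. Groves and Manning show in Theorem 3.25 of \cite{GM} that $X$ is hyperbolic when $G$ is hyperbolic relative to $H_1,\dots,H_k$.

If an edge path of length $m\geq1$ in $X$ joins $x,y\in G$ and has no intermediate vertex in $G$, then $x^{-1}y\in T_{m2^m}$. By polynomial growth there is a constant $A$ with $|T_{m2^m}|\leq A^m$ for all $m\geq1$. For a path of length $t$ starting at $e$, there are at most $2^t$ possibilities for the set of times at which it visits $G$. So at most $(2A)^t$ elements of $G$ are endpoints of such paths, and $V$ is at most exponential.

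This count is close to the theorem of Dahmani and Yaman \cite{DY} that a relatively hyperbolic group acts geometrically finitely on a hyperbolic space of bounded geometry exactly when its parabolic subgroups are virtually nilpotent. For parabolic groups, the passage from exponential growth of the space to polynomial growth of the group appears there and in \cite{Ham}.
\end{rem}

\end{document}
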